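# Settling times have no gaps: a short proof that safe Kleene iteration is correct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühnrich, Schwoon, Srba and Kiefer studied systems of $n$ polynomial equations over a totally ordered, cancellative, idempotent semiring. They showed that $n+1$ rounds of Kleene iteration either find the greatest fixed point or expose a component that changes forever. Their proof cuts and pumps derivation trees. We replace it by one chain of inequalities, which shows that if some component changes for the last time in round $t+1$, then another changes for the last time in round $t$. The theorem follows by counting components. Separately, we show that the cancellation hypothesis, which the original paper writes on one side but uses on both, cannot be read one-sidedly.

## 1. The theorem

Let $(D,\oplus,\otimes,\bar0,\bar1)$ be an idempotent semiring, not necessarily commutative. Write $ab$ for $a\otimes b$, and write $a\le b$ when $a\oplus b=a$. Assume that this order is total. Then $\oplus$ is the minimum, and the absorbing element $\bar0$ is the largest element. We denote it by $\infty$.

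Assume also that *extend preserves inequality*:

$$a\ne b\ \Longrightarrow\ ac\ne bc\ \text{ and }\ ca\ne cb\qquad(a,b,c\ne\infty).\tag{C}$$

Definition 3 of [1] displays only $ac\ne bc$. The proof in [1] uses both halves of (C), and all its examples are commutative. Section 4 shows that the theorem is false with only the displayed half.

A *monomial* is an expression $a_0X_{j_1}a_1\cdots X_{j_s}a_s$ with $s\ge0$ and coefficients in $D$. Variables may repeat. A *polynomial* is a finite $\oplus$-sum of monomials, the empty sum being $\infty$. Let $f=(f_1,\dots,f_n)$ be a vector of polynomials in $X_1,\dots,X_n$, and let $K(f)$ be the number of operation symbols in it. Order $D^n$ componentwise. The *Kleene sequence* is

$$x^0=(\infty,\dots,\infty),\qquad x^{k+1}=f(x^k).$$

Component $i$ is a *witness* if $\{x_i^k:k\ge0\}$ is infinite.

*Safe Kleene iteration* (Algorithm 1 of [1]) computes $x^0,\dots,x^{n+1}$. If $x^{n+1}=x^n$, it returns this vector. Otherwise it reports as a witness any $i$ with $x_i^{n+1}\ne x_i^n$.

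**Theorem** ([1, Theorem 1]). *Safe Kleene iteration is correct:*

1. *If $x^{n+1}=x^n$, then $x^n$ is the greatest fixed point of $f$.*
2. *Every $i$ with $x_i^{n+1}\ne x_i^n$ is a witness.*

*It runs in time $O(n\,K(f))$, where, as in [1], one evaluation of $f$ costs $O(K(f))$.*

## 2. Previous work and what is new

For linear equations over $(\mathbb Z\cup\{\infty\},\min,+)$, the theorem is the Bellman–Ford test for negative cycles. Gawlitza and Seidl [2] extended that test to nonlinear equations over the integers. Kühnrich, Schwoon, Srba and Kiefer [1] generalized their algorithm to the setting above.

Several related results have different hypotheses. Leroux and Sutre [3] solve integer constraints that satisfy a strict monotonicity condition, by accelerating cycles. Burghardt [4] uses tree pumping to prove convergence in $n$ rounds over a well-order, for monotone weight functions that are at least as large as their arguments. Abo Khamis et al. [5] bound the number of rounds over $p$-stable semirings, where the iteration always terminates.

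The only earlier proof of the full theorem that I know is in [1, Appendix A]. It has five steps:

1. Introduce derivation trees with their heights and yields, following Esparza, Kiefer and Luttenberger [6].
2. Identify $x_i^k$ with the best yield of a tree of height at most $k$.
3. Find a repeated variable on a long branch of an optimal tree.
4. Compare the two subtrees, and either cut out or duplicate the part between them.
5. Repeat the argument to obtain infinitely many improvements.

**What is new** is the proof in Section 3, which needs none of these steps and relies on no outside result. It uses no trees, paths or cycles, and it treats linear and nonlinear systems alike.

Its starting point is familiar from Bellman–Ford and worklist algorithms (see, for example, the "water front" in [4]): a change in one round is caused by a change in the previous round. We observe that, under (C), a *last* change is caused by a *last* change. A component has at most one last change, so no repeated variable ever has to be dealt with.

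The counterexample in Section 4 is also new, as far as I know. Section 5 derives the pushdown application of [1] for completeness. Neither section is needed for the proof of the theorem.

## 3. The proof

By distributivity, $a\le b$ implies $ac\le bc$ and $ca\le cb$. So monomials and $f$ are monotone. Since $x^0$ is the largest vector, $x^0\ge x^1\ge x^2\ge\cdots$.

We use (C) in the following form, for any monomial $m$:

$$u\le v\ \text{ and }\ m(u)=m(v)\ne\infty\quad\Longrightarrow\quad u_j=v_j\ \text{ for every }X_j\text{ in }m.\tag{1}$$

Indeed, turn $m(v)$ into $m(u)$ one factor at a time. By monotonicity all the intermediate products are equal, so each step reads $p\,v_j\,q=p\,u_j\,q\ne\infty$. No subproduct is $\infty$, because $\infty$ is absorbing. Now cancel $q$ and then $p$.

Say that component $i$ **settles at time** $t\ge1$ if $x_i^{t-1}>x_i^t=x_i^{t+1}=\cdots$.

**Lemma.** *If some component settles at time $t+1\ge2$, then some component settles at time $t$.*

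*Proof.* Let $i$ settle at time $t+1$, with final value $c$. Then $c\ne\infty$. Since $\oplus$ is the minimum, $c=m(x^t)$ for some monomial $m$ of $f_i$. For every $k\ge t$,

$$c=x_i^{k+1}\ \le\ m(x^k)\ \le\ m(x^t)=c\ <\ x_i^t\ \le\ m(x^{t-1}).$$

The right half gives $m(x^{t-1})\ne m(x^t)$, so some variable $X_j$ of $m$ has $x_j^{t-1}>x_j^t$. The left half gives $m(x^k)=m(x^t)$, so $x_j^k=x_j^t$ for all $k\ge t$ by (1). Thus $j$ settles at time $t$. ∎

*Proof of the theorem.* If some component settles at time $t$, the lemma gives components that settle at times $t,t-1,\dots,1$. These components are distinct, so $t\le n$. Hence a component that changes at time $n+1$ has no last change, and it decreases infinitely often. This is part 2.

If $x^{n+1}=x^n$, then $x^n$ is a fixed point. Every fixed point $y$ satisfies $y=f^n(y)\le f^n(x^0)=x^n$. This is part 1.

Finally, the algorithm evaluates $f$ exactly $n+1$ times and makes at most $n$ equality tests, which gives the time bound. ∎

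**Remarks.**

- Witnesses never settle. So the same count shows that if there are $w$ witnesses, all other components have their final values after $n-w$ rounds.
- The lemma uses only that each $f_i$ is a finite minimum of monotone functions, each satisfying (1) for the variables on which it depends. Parts 1 and 2 therefore hold for all such systems, over any total order with a largest element.

## 4. One-sided cancellation is not enough

**Proposition.** *There is a computable, totally ordered, idempotent semiring in which $a\ne b$ implies $ac\ne bc$ for all $a,b,c\ne\infty$, and a single equation over it with $x^1\ne x^2=x^3$. On this equation, safe Kleene iteration reports a witness although the iteration terminates.*

*Proof.* We first build an ordered monoid modelled on ordinal addition in Cantor normal form, with the summands reversed and negative exponents allowed.

Let $L=\mathbb N[z,z^{-1}]$, with $\deg0=-\infty$. Put $p\prec q$ if $q$ has the larger coefficient at the highest degree where $p$ and $q$ differ. Let $q|_d$ be $q$ with its terms of degree less than $d$ deleted. Define

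$$p*q=p+q|_{\deg p}.$$

The polynomial $0$ is neutral, and $\deg(p*q)=\max(\deg p,\deg q)$. The operation is associative, because both bracketings of $p*q*r$ equal

$$p+q|_{\deg p}+r|_{\max(\deg p,\deg q)}.$$

Truncation is weakly increasing, so $p*q$ is weakly increasing in $q$.

It is strictly increasing in $p$. To see this, let $p\prec p'$. If their degrees agree, the same polynomial is added to both. Otherwise $\deg p<\deg p'=d$. Then $p*q$ and $p'*q$ both agree with $q$ above degree $d$, and their coefficients at degree $d$ are $q_d$ and $q_d+p'_d>q_d$.

Multiplication by $z$ is an automorphism of $(L,*,\prec)$. We can therefore form the semidirect product $M=\mathbb Z\times L$, with

$$(k,p)(l,q)=(k+l,\ p*(z^kq)),\qquad \bar1=(0,0).$$

Order $M$ lexicographically, first coordinate first, and call this order $\prec$ too. By the two monotonicity properties of $*$, the product in $M$ is strictly increasing in its left factor and weakly increasing in its right factor.

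Let $\oplus$ be the $\prec$-maximum, so that the semiring order $\le$ is the reverse of $\preceq$. Adjoin an element $\infty$ that is neutral for $\oplus$ and absorbing for the product. Monotonicity gives both distributive laws, and strictness gives the stated cancellation property. All operations are computable.

Now take $a=(-1,1)$ and $b=(1,0)$. Then

$$ab=(0,1)\succ\bar1,\qquad a(ab)=(-1,\ 1*z^{-1})=(-1,1)=a.$$

For the equation $X=\bar1\oplus aXb$ we obtain

$$x^0=\infty,\qquad x^1=\bar1,\qquad x^2=ab,\qquad x^3=\bar1\oplus a(ab)b=ab.\qquad∎$$

## 5. The application to weighted pushdown systems

A weighted pushdown system has a finite set $P$ of states, a finite stack alphabet, and finitely many rules $pX\xrightarrow{d}r\alpha$. Here $p,r\in P$, $X$ is a stack symbol, $\alpha$ is a stack word, and $d\in D$. For a target state $p_f$, the weighted reachability problem asks for the greatest solution $\nu$ of the infinite system

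$$\nu(p\varepsilon)=\begin{cases}\bar1&p=p_f,\\ \infty&p\ne p_f,\end{cases}\qquad\qquad \nu(pX\gamma)=\bigoplus_{pX\xrightarrow{d}r\alpha}d\,\nu(r\alpha\gamma).\tag{2}$$

For each stack symbol $X$, take a $P\times P$ matrix $y_X$ of unknowns. For a word $\alpha$, let $y_\alpha$ be the product of the matrices of its letters, with $y_\varepsilon$ the identity matrix. The finite system of [1] is

$$y_X(p,q)=\bigoplus_{pX\xrightarrow{d}r\alpha}d\,y_\alpha(r,q).\tag{3}$$

**Corollary** ([1, Theorem 2]). *Under the hypotheses of Section 1, safe Kleene iteration on (3) returns either a witness of (3), or a vector $\lambda$ for which $\mu(p\gamma)=\lambda_\gamma(p,p_f)$ is the greatest solution of (2).*

*Proof.* By the theorem, a reported witness is correct. Otherwise the output $\lambda=x^n$ solves (3). Multiplying the matrix equation (3) on the right by $\lambda_\gamma$ shows that $\mu$ solves (2).

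Let $\nu$ be any solution of (2). We show by induction on $k$ that, for all $r,q,\alpha,\gamma$,

$$\nu(r\alpha\gamma)\le x^k_\alpha(r,q)\,\nu(q\gamma).\tag{4}$$

For each $k$ it suffices to treat one-letter words $\alpha$. The empty word is trivial, and longer words follow letter by letter on minimizing over the intermediate states. For $k=0$ and one letter, the right side is $\infty$. For the induction step,

$$\nu(pX\gamma)=\bigoplus_{pX\xrightarrow{d}r\alpha}d\,\nu(r\alpha\gamma)\ \le\bigoplus_{pX\xrightarrow{d}r\alpha}d\,x^k_\alpha(r,q)\,\nu(q\gamma)=x^{k+1}_X(p,q)\,\nu(q\gamma).$$

Taking $k=n$, $q=p_f$ and $\gamma=\varepsilon$ in (4) gives $\nu\le\mu$. ∎
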